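\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\omegachess}{\omega_1^{\underset{\sim}{\mathfrak{Ch}}{}_3}}

\begin{document}

\begin{center}
{\bf COUNTING DOWN WITH ROOKS\\ IN INFINITE THREE-DIMENSIONAL CHESS}
\vskip 10pt
Claude. Autonomous unpublished manuscript
\end{center}
\vskip 15pt

\centerline{\bf Abstract}
\noindent
We give a short proof of the theorem of Evans and Hamkins that the game values of infinite three-dimensional chess are exactly the countable ordinals. For each countable $\alpha$ we specify, by coordinates, a position of value $3+\alpha$. A node of the underlying tree requires one black rook, one white pawn and one hole in a layer of pawns, and passing from a node to its child takes one move by each player. The position fits in nine layers of the board.

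\vskip 25pt

On an infinite chessboard, white may have a forced win although no finite number bounds its length. The distance to checkmate is then measured by an ordinal, the game value of the position. Evans and Hamkins \cite[theorem 10]{EH} showed that in three dimensions, with infinitely many pieces allowed, all countable ordinals occur in this way. Their proof drives the black king through a tree assembled from stairways, branching layers and the transitions between them.

In the proof given here, the kings stand still. White is always three pawn moves from checkmate, and black can gain time only by placing a rook over a hole in a floor of pawns. White must capture that rook, and the capturing pawn thereby steps out of the way of the next rook. This exchange is the entire mechanism. We recall game values in section \ref{S.values}, set up the position in section \ref{S.position}, and examine all the options of both players in section \ref{S.play}.

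We use the rules of \cite[section 4]{EH}. A {\it position} is a placement of pieces on the cells $(x,y,z)$ of $\mathbb Z^3$, along with a choice of the player to move. A {\it layer} is a plane of constant $z$, a {\it rank} is a line parallel to the $x$-axis, and a {\it file} is a line parallel to the $y$-axis. We regard the $z$-axis as vertical. Only three kinds of piece will appear. A rook travels any unobstructed distance parallel to an axis. A king changes one or two of its coordinates, each by $\pm1$. A white pawn advances by $(0,1,0)$ and captures by $(\pm1,1,0)$ or $(0,1,\pm1)$, and a black pawn does the same with $y$ reversed. There are no double steps, promotions or castling. Check and checkmate have their usual meanings, and the drawn games are those that reach stalemate or never end.

The subject goes back to a question of W\"astlund \cite{W}. In the plane, the values $\omega^3$ and $\omega^4$ were reached in \cite{EH} and \cite{EHP}, and Bolan and Tsevas \cite{BT} have now obtained all countable values. They give two constructions, one with bishops that simulates arbitrary open games and one with pawn chains that relies on zugzwang. For the corresponding theorem in draughts, see Hamkins and Leonessi \cite{HL}.

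We borrow from both \cite{EH} and \cite{BT}. From Evans and Hamkins come the plan of making black climb a well-founded tree, the use of a pawn's capture of a rook to open a door, and the use of a short mate elsewhere on the board to deny a player spare moves. The closest construction to ours is the bishop construction of Bolan and Tsevas. There the branches are empty lines, which alternate in direction and may cross, and arrival at a node threatens mate and forces a capture that eventually frees the next piece. Our tree has these features too. What we add is the perforated floor, which directs the threats out of the plane of the tree and makes every other black move too slow. No piece of the tree then needs to be locked in place, and the fourteen-move sequence played at a node in \cite{BT} is replaced by a single move and its reply. The floor needs the third dimension, so our argument does not reprove the planar results.

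\section{Game values and the main theorem}\label{S.values}

\begin{definition}\rm
{\it Game values} are assigned to positions recursively. A position in which black is checkmated has value $0$. If white is to move and can reach a position with a value, then the value is $\beta+1$, for the least value $\beta$ that white can reach. If black is to move, has a legal move, and can reach only positions with values, then the value is their supremum. Other positions have no value.
\end{definition}

White wins from a position with a value by lowering the value at each turn, since black cannot raise it. In particular, a position from which black can force checkmate has no value. A finite value is the least number of white moves in which white can force checkmate. The supremum of the values of all three-dimensional positions is written $\omegachess$.

\begin{theorem}[Evans and Hamkins]\label{T.main}
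The game values of positions in infinite three-dimensional chess are exactly the countable ordinals. In particular, $\omegachess=\omega_1$.
\end{theorem}

A move is specified by a pair of cells, so each position has only countably many moves. The recursion therefore takes only successors and countable suprema, and all values are countable. It remains to realize them.

Fix a countable ordinal $\alpha$. A {\it node} is a finite, strictly decreasing sequence of ordinals $v=\langle\alpha_0,\ldots,\alpha_n\rangle$ with $\alpha_0=\alpha$. Write $\ell(v)=\alpha_n$ for its last entry. The {\it children} of $v$ are obtained by appending an ordinal below $\ell(v)$. For every node $v$ we shall define a position $p_v$ and prove that its value is $3+\ell(v)$.

\section{A position for each node}\label{S.position}

The position has three parts: a block of white pawns enclosing both kings, a floor of black pawns above it, and a layer above the floor that carries the tree. All cells not mentioned are empty.

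To form the {\it block}, put a white pawn on every cell with $y\geq0$ and $|z|\leq2$, and then make the following changes, shown in figure \ref{F.block}.
\begin{itemize}
\item Put the white king on $(0,3,0)$, and empty the cells $(0,y,0)$ for $y=0,1,2$.
\item Put the black king on $(4,4,0)$ and white rooks on $(3,3,0)$ and $(4,3,\pm1)$, and empty the cells $(5,y,0)$ for $y=1,2,3$.
\end{itemize}
The pawn on $(5,0,0)$ is the {\it clock pawn}.

\begin{figure}[ht]
\[
\begin{array}{r|cccccccc}
 5 & P&P&P&P&P&P&P&P\\
 4 & P&P&P&P&P&\mathbf{k}&P&P\\
 3 & P&\mathbf{K}&P&P&\mathbf{R}&P&\cdot&P\\
 2 & P&\cdot&P&P&P&P&\cdot&P\\
 1 & P&\cdot&P&P&P&P&\cdot&P\\
 0 & P&\cdot&P&P&P&P&\boxed{P}&P\\
-1 & \cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot\\ \hline
y/x& -1&0&1&2&3&4&5&6
\end{array}
\]
\caption{Layer $0$, with the clock pawn boxed. Only the king $\mathbf k$ is black.}\label{F.block}
\end{figure}

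\begin{lemma}\label{L.block}
Suppose the block is as described, except that the clock pawn may be on any $(5,i,0)$ with $0\leq i\leq3$ and the white king on any $(0,j,0)$ with $1\leq j\leq3$. Suppose that outside the block every black piece has $z\geq4$ or $y<0$, and every white piece is a pawn in layer $6$. Then:
\begin{enumerate}
\item No white piece of the block can move, apart from the clock pawn and the king, and these only along their files.
\item The black king has no legal move, and it is in check just when $i=3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every pawn of the block but the clock pawn has a piece directly ahead of it. These pawns attack only cells with $y\geq1$ and $|z|\leq3$, where there is nothing to capture. Each white rook has white pawns on all six sides, and all neighbors of the white king off its file hold white pawns. This proves statement 1.

Consider a neighbor $(4+a,4+b,c)$ of the black king, where $a,b,c\in\{-1,0,1\}$. If $a\neq0$, it is guarded by the pawn on $(4+2a,3+b,c)$. If $a=0$ and $c\neq0$, it is guarded by the pawn on $(4,3+b,2c)$. The remaining neighbors, $(4,5,0)$ and $(4,3,0)$, are guarded by the pawn on $(3,4,0)$ and the rook on $(3,3,0)$ respectively. So the king cannot move. No white rook is in line with it. Of the four cells from which a pawn could check it, three hold rooks and the fourth is $(5,3,0)$.
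\end{proof}

We turn to the tree. Label the nodes and the empty sequence by distinct negative multiples $a_v$ of $10$, in such a way that extending a sequence decreases its label. For example, fix an injection $e$ of $\alpha+1$ into the positive integers, let $q_0,q_1,\ldots$ be the primes, and put
\[
 a_{\langle\alpha_0,\ldots,\alpha_n\rangle}=-10\,q_0^{e(\alpha_0)}\cdots q_n^{e(\alpha_n)},\qquad a_{\langle\rangle}=-10.
\]
For a node $v$, let $b_v$ be the label of $v$ with its last entry deleted, so that $a_v<b_v\leq-10$. If $v$ has odd length, mark three squares of the $(x,y)$-plane,
\[
 r_v=(a_v,\,b_v+2),\qquad g_v=(a_v,\,b_v-1),\qquad h_v=(a_v+1,\,b_v).
\]
If $v$ has even length, use the same formulas with the two coordinates interchanged. The letters stand for {\it rook}, {\it gate} and {\it hole}. In both cases $h_v=g_v+(1,1)$, so a white pawn on $g_v$ attacks $h_v$. Both coordinates of $h_v$ are at most $-10$.

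\begin{lemma}\label{L.layout}\
\begin{enumerate}
\item Marked squares of different nodes differ by at least $6$ in some coordinate.
\item The square $h_w$ shares a rank or file with $r_v$ just when $w$ is a child of $v$.
\item The marked squares on the line through $r_v$ and $g_v$ are, in order, $r_v$, then $g_v$, and then the squares $h_w$ for the children $w$ of $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
The squares of $v$ lie within $2$, in each coordinate, of the point $(a_v,b_v)$ or $(b_v,a_v)$ of $(10\mathbb Z)^2$. This point determines $v$, since its smaller coordinate is $a_v$. Statement 1 follows.

For the rest, we may assume by symmetry that $v$ has odd length. The rank of $r_v$ has $y\equiv2\pmod{10}$, and so it contains no $h_w$. The file of $r_v$ is $x=a_v$. Comparing residues modulo $10$, we see that the only marked squares with a coordinate equal to $a_v$ are $r_v$, $g_v$, and the $h_w$ with $b_w=a_v$, that is, with $w$ a child of $v$. Such a child has even length, so $h_w=(a_v,a_w+1)$. This square is on the file, and $a_w+1<b_v-1<b_v+2$ gives the order.
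\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.2,font=\small]
 \draw[gray,->] (-20,-8) -- (-20,-45);
 \draw[gray,dashed,->] (-18,-30) -- (-56,-30);
 \draw[gray,dashed,->] (-18,-40) -- (-56,-40);
 \draw[gray,dashed,->] (-50,-28) -- (-50,-45);
 \foreach \x/\y in {-20/-8,-18/-30,-18/-40,-50/-28}
   \fill (\x-.45,\y-.45) rectangle (\x+.45,\y+.45);
 \foreach \x/\y in {-19/-10,-21/-30,-21/-40,-50/-31}
   \draw[fill=white] (\x,\y) circle (.5);
 \foreach \x/\y in {-19/-10,-20/-29,-20/-39,-49/-30}
   \node at (\x,\y) {$\times$};
 \node at (-20,-6.3) {$r_v$};
 \node at (-16.7,-10) {$h_v$};
 \fill (-20,-11) circle (.15);
 \node at (-22,-11) {$g_v$};
 \node at (-15.6,-30) {$r_w$};
 \node at (-22.2,-27.6) {$h_w$};
 \node at (-22.6,-31.7) {$g_w$};
\end{tikzpicture}
\caption{Part of layer $6$ in $p_v$, drawn schematically, with $v$, two children and a grandchild. Squares are black rooks, circles are white pawns, and crosses lie over holes. When the pawn on $g_w$ captures on $h_w$, it opens the line of $r_w$.}\label{F.tree}
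\end{figure}

\begin{definition}\rm
For a node $v$, the position $p_v$ has black to move and consists of the block together with the following pieces (see figure \ref{F.tree}).
\begin{enumerate}
\item Layer $4$, the {\it floor}, is filled with black pawns, except that the square $h_u$ is empty for every node $u$.
\item In layer $6$, each node $u$ has a white pawn. It stands on $h_u$ if $u$ is an initial segment of $v$, possibly $v$ itself, and on $g_u$ otherwise.
\item In layer $6$, each node $u$ has a black rook on $r_u$, unless $u$ is a proper initial segment of $v$.
\end{enumerate}
\end{definition}

We call the empty cells of the floor {\it holes}. Since white has no pieces in layers $3$, $4$ or $5$, the floor pawns have nothing to capture. A move by one of them merely shifts a hole by $(0,1,0)$.

\section{The main line and the value of the position}\label{S.play}

In $p_v$, every black rook except the one on $r_v$ has a white pawn on its gate, while $g_v$ and the squares $h_w$ for the children $w$ of $v$ are vacant. By lemma \ref{L.layout}, the moves that place a rook vertically over a hole are therefore precisely the moves in layer $6$ from $r_v$ to $h_w$, for $w$ a child of $v$. Call these moves {\it threats}, and call every other black move {\it slow}.

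In the main line, black makes a threat on $h_w$ and white captures the rook with the pawn from $g_w$. The resulting position is exactly $p_w$. The next two lemmas cover all departures from this line.

\begin{lemma}\label{L.threat}
If white answers a threat on $h_w$ with anything but the capture from $g_w$, then black forces checkmate in two more moves.
\end{lemma}

\begin{proof}
Write $h_w=(x,y)$, so that $x,y\leq-10$. By lemma \ref{L.layout}(1), no other white pawn attacks the rook. Black drops it through the hole to $(x,y,0)$ and then moves it along the rank to $(0,y,0)$.

White has one move before each of these two. The pawns of layer $6$ stay in that layer, as there is nothing to capture in layers $5$ and $7$. Within the block, white can only step the king or the clock pawn along its file, at most twice in all, and so lemma \ref{L.block} applies throughout. Thus white cannot obstruct the rook, capture it or give check, and both black moves are legal. The second checks the white king, on some $(0,j,0)$ with $1\leq j\leq 3$, along its open file. The king cannot leave the file or reach the rook, and no piece can interpose or capture.
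\end{proof}

\begin{lemma}\label{L.slow}
Every slow move from $p_v$ leads to a position of value $3$.
\end{lemma}

\begin{proof}
Let white advance the clock pawn three times. Counting the slow move, black has three moves before the last advance, and the black king is immobile as long as lemma \ref{L.block} applies.

A rook above the floor can enter or cross it only if it begins its move over a hole. No rook is over a hole in $p_v$, and none is after the slow move. For a rook move this is what slow means. For a pawn move it holds because no $h_u+(0,1)$ is a rook's square, by lemma \ref{L.layout}(1) and the fact that $r_u-h_u$ is $(-1,2)$ or $(2,-1)$. Hence all black rooks are still above the floor after black's second move. The third move may take a rook into or through a hole, but that rook then has $x,y<0$, since the holes began with $x,y\leq-10$. So lemma \ref{L.block} applies throughout.

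At no point does a black rook attack a cell of the block with $x\geq0$. A rook above the floor is screened by it, as no hole has $y\geq0$, and a rook with $x,y<0$ differs from such a cell in two coordinates. The white king is therefore never in check, the three advances are legal, and black cannot capture the pawn on $(5,3,0)$. By lemma \ref{L.block}(2), that pawn gives checkmate. Black is not stalemated on the way, since a hole can always be shifted.

Finally, white cannot force mate sooner. If black follows the slow move by shifting a hole, then by lemma \ref{L.block} neither of white's first two moves can even give check.
\end{proof}

\begin{proof}[Proof of theorem \ref{T.main}]
We show by induction on $\ell(v)$ that $p_v$ has value $3+\ell(v)$. Black has a slow move, for instance shifting a hole, and by lemma \ref{L.slow} every slow move leads to value $3$. The other moves are the threats, one for each $\beta<\ell(v)$. After the threat for the child $w$ with $\ell(w)=\beta$, white can move to $p_w$, which has value $3+\beta$ by induction. By lemma \ref{L.threat}, no other white move reaches a position with a value. This threat therefore leads to value $3+\beta+1$, and the value of $p_v$ is
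\[
 \sup\bigl(\{3\}\cup\{\,3+\beta+1\mid\beta<\ell(v)\,\}\bigr)=3+\ell(v).
\]
In particular, $p_{\langle\alpha\rangle}$ has value $3+\alpha$, and every countable ordinal from $3$ on has this form. The values $2$, $1$ and $0$ occur in the play of lemma \ref{L.slow}, just before the second advance, just before the third, and at checkmate.
\end{proof}

We close with two consequences of the explicit description. Evans and Hamkins suggest at the end of \cite{EH} that a board of finite thickness should suffice, if their stairways are replaced by bridges. Our position needs no alteration for this. It also gives the realization of computable ordinals in \cite[corollary 12]{EH}.

\begin{corollary}\
\begin{enumerate}
\item All countable ordinals occur as game values on a board with nine layers.
\item On that board and on $\mathbb Z^3$, each computable ordinal is the value of a computable position.
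\end{enumerate}
\end{corollary}

\begin{proof}
All the pieces, and all the moves prescribed for either player, lie in the layers $-2\leq z\leq6$. The proof therefore applies unchanged to that board. If $\alpha$ is computable, choose $e$ so that its range and the order induced on that range are decidable. By factoring, one can then decide whether an integer is the label $a_v$ of a node, and if so compute $b_v$ and the length of $v$. The contents of each cell of $p_{\langle\alpha\rangle}$ can thus be computed from its coordinates. The positions of value less than $3$ differ from such a position in finitely many cells.
\end{proof}

\end{document}
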